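# Vlasov-Fokker-Planck equation: Crawford singularities at all orders and saturation of a weak instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the instability of the Maxwellian for the one dimensional self-gravitating Vlasov-Fokker-Planck equation, when the growth rate $\lambda$ and the dissipation $\gamma$ are both small, with no relation between them. We prove that the unstable manifold expansion converges up to amplitudes of order $\min(\lambda^{1/2},\lambda^2+\gamma^{2/3})$, and we give a uniform equivalent of the Landau coefficient. We then follow the unstable solution for all times. This proves the three saturation scalings conjectured by Barré and Métivier. Outside the trapping regime, the amplitude obeys a universal ordinary differential equation, from the linear stage to the equilibrium amplitude. This equation is not polynomial, so the conjectured truncation of the expansion fails.

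## 1. Introduction

A Vlasov instability with a small growth rate $\lambda$ is expected to stop at an amplitude of order $\lambda^2$, because the wave traps the resonant particles [2]. Crawford [3] found the signature of this effect in the reduced equation on the unstable manifold,
$$\dot{\mathsf A}=\lambda \mathsf A+c_3\mathsf A^3+c_5\mathsf A^5+\dots\tag{1.1}$$
Its coefficients diverge as $\lambda\to0$, and $c_3\sim-1/(4\lambda^3)$. An ordinary dissipative bifurcation has bounded coefficients and saturates at $\lambda^{1/2}$.

Barré and Métivier [1] examined how a Fokker-Planck term of strength $\gamma$ connects these two behaviors. By a formal expansion they found three regimes for $c_3$. They obtained its constant in the first regime and its sign in the first two. They conjectured that the amplitude reached over times of order $1/\lambda$ is of order
$$A_*=\min\{\lambda^{1/2},\ \lambda^2+\gamma^{2/3}\}.\tag{1.2}$$
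They also conjectured that (1.1) can be truncated when $\gamma\gg\lambda^3$, and asked whether the dissipative regimes can be treated rigorously.

We settle these questions. The series (1.1) converges for $|\mathsf A|<cA_*$, and the three regimes are as follows.

i) If $\gamma\ll\lambda^3$, then $c_3\sim-\frac14\lambda^{-3}$, and the amplitude reached is of order $\lambda^2$.

ii) If $\lambda^3\ll\gamma\ll\lambda^{3/4}$, then $c_3\sim-(2/3)^{2/3}\Gamma(1/3)\,\lambda\gamma^{-4/3}$, and the amplitude reached is of order $\gamma^{2/3}$.

iii) If $\lambda^{3/4}\ll\gamma$, then $c_3\to-\frac13\sqrt{2/\pi}$, and the amplitude reached is of order $\lambda^{1/2}$.

In regimes i) and ii) the saturation is temporary. The field later grows like $(\lambda\gamma t)^{2/3}$ until it reaches its equilibrium size. As soon as $\gamma(1+\lambda t_+)\gg\lambda^3$, where $t_+=\max(t,0)$, its amplitude is equivalent to a solution of
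$$\Phi\big(\mathcal A/\gamma^{2/3}\big)\,\dot{\mathcal A}=\lambda\mathcal A\Big(1-\frac{\mathcal A^2}{3\epsilon}\Big).\tag{1.3}$$
Here $\epsilon\sim\sqrt{\pi/2}\,\lambda$ is the distance to the threshold, and $\Phi$ is a universal function.

Amplitude-dependent coefficients such as $\Phi$ come from the formal theory of quasi-steady critical layers. They were introduced by Zakharov and Karpman [4] for plasmas and by Haberman [5] for shear flows. The corresponding amplitude equations and the $t^{2/3}$ law were derived for shear flows by Huerre and Scott [6] and by Churilov and Shukhman [7, 8]. See [9] for the scaling $\gamma\propto\lambda^3$, and [10] for a cubic equation in a Brownian mean field model. The rigorous works on weak dissipation that we know of, such as [11, 12], concern stable Maxwellians.

For the expansion we use the velocity Fourier transform of Lenard and Bernstein [13], which was applied to $c_3$ in [14], together with Cauchy-Kovalevskaya type norms. Beyond the disk of convergence we use the free energy and a compactness argument in the critical layer. When trapping dominates diffusion, Casimir functionals identify the limit. The averaged problem that appears there is the classical low friction limit of Langevin dynamics [15].

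Section 2 introduces the model and states the theorems. Section 3 collects the linear results. Section 4 contains the non linear analysis, and Section 5 lists what remains open. Two linear results are proved in the appendices.

## 2. Setting: the Vlasov-Fokker-Planck equation

### 2.1 The equation

Let $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$. We write $\langle\cdot\rangle$ for the average in $x$, and $\iint u=\int\langle u\rangle\,dv$. We consider
$$\partial_tF+v\partial_xF-\phi'\partial_vF=\gamma\partial_v(vF+\partial_vF),\qquad \phi''=\kappa\Big(\int F\,dv-1\Big),\qquad\langle\phi\rangle=0,\tag{2.1}$$
with $\iint F=1$. This is the model of [1], with $F$ multiplied by $2\pi$ and the coupling constant divided by $2\pi$.

The Maxwellian $M=(2\pi)^{-1/2}e^{-v^2/2}$ is unstable when $\epsilon=1-1/\kappa>0$, with a growth rate $\lambda$. Throughout, $\epsilon$ and $\gamma$ are positive and smaller than an absolute constant. The constants $c,C$, and those implicit in $\asymp$, do not depend on $\lambda,\gamma,t$. We set $w_0=\lambda+\gamma^{1/3}$.

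The unstable manifold consists of the translates in $x$ of one orbit $F(t)$, which is *symmetric*: $F(t,-x,-v)=F(t,x,v)$. It is constructed in Proposition 4.1. We write
$$\phi=-\sum_{k\ne0}A_ke^{ikx},\qquad A_{-k}=A_k,\qquad A=A_1 .$$
The origin of time is fixed by $A(t)\sim A_*e^{\lambda t}$ as $t\to-\infty$. As in [1], the variable $\mathsf A$ of (1.1) is the coordinate of the spectral projection of $F-M$ on the unstable eigenvector. It is normalized so that $\mathsf A\sim A$ as $t\to-\infty$.

### 2.2 Qualitative analysis

We split $F$ into the instantaneous Gibbs state and a remainder:
$$\varrho=e^{-\phi}/\langle e^{-\phi}\rangle,\qquad\mu=\varrho M,\qquad g=F-\mu .$$
The following heuristic explains (1.3) and is not used in the proofs. The remainder is forced by $\dot A\cos x$. It concentrates in a layer of width $w=\max(\gamma^{1/3},A^{1/2})$, where it relaxes in a time $w^2/\gamma$. Its density is therefore of order $\dot Aw^3/\gamma$. The Poisson equation requires this density to balance $\epsilon A-A^3/3$. This gives (1.3) with $\Phi(b)\asymp1+b^{3/2}$. The layer follows the wave only if $w\gg\lambda$.

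### 2.3 Results

For $b\in\mathbb R$, let $U$ be the solution, with $\partial_yU\in L^2(\mathbb T\times\mathbb R)$, of
$$y\partial_xU-2b\sin x\,\partial_yU-\partial_y^2U=\cos x,$$
and set $\Phi(b)=\frac2\pi\iint|\partial_yU|^2$. We show in Proposition 3.3 that $\Phi$ is positive, even and real analytic, that $\Phi(0)=1$, and that $\Phi(b)\sim\Phi_\infty b^{3/2}$ as $b\to+\infty$, where
$$\Phi_\infty=\frac{16}\pi\int_{-1}^\infty\frac{\big\langle\cos x\,\sqrt{(e+\cos x)_+}\big\rangle^2}{\big\langle\sqrt{(e+\cos x)_+}\big\rangle}\,de .$$

**Theorem 2.1 (Landau coefficients).**

(a) The series (1.1) converges for $|\mathsf A|<cA_*$, and $|c_{2n+1}|\le\lambda(C/A_*)^{2n}$ for all $n\geq1$.

(b) As $(\lambda,\gamma)\to(0,0)$ in any manner,
$$c_3\sim-\frac13\sqrt{\frac2\pi}-2\lambda\int_0^\infty\frac{\eta^2\,e^{-2\lambda\eta-2\gamma\eta^3/3}}{2\lambda+\gamma\eta^2}\,d\eta .\tag{2.2}$$
In particular $-c_3\asymp\lambda/A_*^2$, so the scale $A_*$ in (a) is optimal.

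(c) Write $1/\Phi(b)=\sum_n\varphi_nb^{2n}$ near $0$. In regime ii), $\lambda^{-1}\gamma^{4n/3}c_{2n+1}\to\varphi_n$ for every $n\ge1$. Infinitely many $\varphi_n$ are nonzero.

Part (c) shows that no truncation of (1.1) is asymptotically exact at the scale $\gamma^{2/3}$.

**Theorem 2.2 (Amplitude at all times).**

(a) For all $t\in\mathbb R$,
$$\sup_{s\le t}A(s)\asymp\begin{cases}A_*e^{\lambda t},&t\le0,\\ \min\{\lambda^{1/2},\ \lambda^2+\gamma^{2/3}+(\lambda\gamma t)^{2/3}\},&t\ge0.\end{cases}$$

(b) Let $\mathcal A$ solve (1.3), with $\mathcal A(t)\sim A_*e^{\lambda t}$ as $t\to-\infty$. For each $\delta>0$ there is $K$ such that
$$|A(t)/\mathcal A(t)-1|\le\delta\qquad\text{whenever}\quad\lambda,\gamma\le1/K\quad\text{and}\quad\gamma(1+\lambda t_+)\ge K\lambda^3 .$$

Part (a), for $t=O(1/\lambda)$, is the conjecture of [1]. In regimes ii) and iii), part (b) holds uniformly on the whole time axis.

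**Remark:** The last condition in (b) cannot be removed. If $t\ge0$ and $\gamma(1+\lambda t)\ll\lambda^3$, then $\mathcal A(t)\ll\lambda^2$, whereas $A$ has already reached $c\lambda^2$.

## 3. Linear study

### 3.1 The resolvent

Let $u_k(\eta)=\iint e^{-ikx-i\eta v}F$ and $\hat M=e^{-\eta^2/2}$. Equation (2.1) becomes
$$\partial_tu_k+\mathcal B_ku_k=\eta\sum_llA_lu_{k-l},\qquad k^2A_k=\kappa u_k(0)\quad(k\neq0),\tag{3.1}$$
where $\mathcal B_k=-(k-\gamma\eta)\partial_\eta+\gamma\eta^2$. For $z>0$, the inverse of $z+\mathcal B_k$ is
$$R_k(z)u(\eta)=\int_0^\infty e^{-zs-\gamma\int_0^s\eta_k^2}\,u(\eta_k(s))\,ds,\qquad\dot\eta_k=k-\gamma\eta_k,\quad\eta_k(0)=\eta .$$
Since $\mathcal B_k\hat M=k\eta\hat M$,
$$R_k(z)[k\eta\hat M]=\hat M-zR_k(z)\hat M.\tag{3.2}$$
For $k\ge1$ and $m\in\{1,2,3\}$ we have $\mathcal B_ke^{-m\eta}\ge\frac12e^{-m\eta}$. Hence
$$R_k(z)e^{-m\eta}\le2e^{-m\eta}.\tag{3.3}$$

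The next lemma is proved in Appendix A.

**Lemma 3.1.** There are norms $\|\cdot\|_n$, $n\ge1$, on finite sequences $g=(g_k(\eta))_k$ such that, with $z=n\lambda$:

1. $\sum_{k\ne0}\|g_k\|_\infty\le\|g\|_n$.
2. For $1\le|k|\le n$, the sequence whose only nonzero entry is $zR_k(z)\hat M$, in position $k$, has $\|\cdot\|_n$ norm at most $C\min(z,1)$.
3. For $l\ne0$ and $1\le j<n$, $\ \big\|(R_k(z)[\eta g_{k-l}])_{|k|\le n}\big\|_n\le Cw_0^{-2}\|g\|_j$.

### 3.2 Eigenvalue and eigenvectors

Set $D_k(z)=R_k(z)\hat M(0)$, so that $0<zD_k(z)<1$.

**Proposition 3.2.** The equation $\lambda D_1(\lambda)=\epsilon$ has a unique positive root. As $\epsilon,\gamma\to0$, we have $D:=D_1(\lambda)\to\sqrt{\pi/2}$. Moreover
$$zD_1(z)-\epsilon\ge c\min(z,1)\qquad\text{for }z\ge2\lambda.\tag{3.4}$$
The root $\lambda$ is an eigenvalue of the linearization of (3.1), with eigenvectors
$$u^{(1)}_{\pm1}=\hat M-\lambda h_\pm,\qquad h_\pm=R_{\pm1}(\lambda)\hat M .$$
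The adjoint eigenvector in the mode $k=1$ is
$$\ell(u)=R_1(\lambda)u(0)=\int_0^{1/\gamma}W u\,d\eta,\qquad W(\eta)=\exp\Big(-\int_0^\eta\frac{\lambda+\gamma(r^2-1)}{1-\gamma r}\,dr\Big)\le Ce^{-w_0\eta}.$$

**Proof.** With $\sigma(s)=(1-e^{-\gamma s})/\gamma$, we have $D_1(z)=\int_0^\infty e^{-zs}e^{-\int_0^s\sigma}ds$. The second exponential decreases from $1$ to $0$, so $zD_1(z)$ increases from $0$ to $1$. By dominated convergence, $D_1(z)\to\sqrt{\pi/2}$ as $z,\gamma\to0$. This gives the statements on the root, and (3.4).

The linearized operator in the mode $1$ is $u\mapsto-\mathcal B_1u+\kappa u(0)\eta\hat M$. Both eigenvector equations follow from (3.2) and $\kappa(1-\lambda D)=1$. The formula for $W$ is the change of variable $\eta=\sigma(s)$, and $-\log W\ge\lambda\eta+\gamma\eta^3/4-C\gamma$. ∎

Lemma 3.1 gives $0\le h_\pm\le C$, and (3.3) gives $h_+\le Ce^{-3\eta}$. Therefore
$$\ell(u_1^{(1)})=D+O(\lambda),\qquad\mathsf A=\ell(u_1)/\ell(u_1^{(1)}).$$

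**Remark:** There is no other unstable direction. For $F=M(1+f)$, the form $\iint f^2M-\langle\phi'^2\rangle/\kappa$ decays at the rate $2\gamma\iint|\partial_vf|^2M$ under the linearized flow. It is thus negative definite on the unstable space, and it has only two negative directions.

### 3.3 The stationary critical layer

For $b,\nu\ge0$ with $b+\nu>0$, set
$$\mathcal T_b=y\partial_x-2b\sin x\,\partial_y,\qquad E_b=y^2/2-2b\cos x .$$
We look for a symmetric $U\in L^2_{\rm loc}(\mathbb T\times\mathbb R)$, with $\partial_yU\in L^2$, such that
$$\mathcal T_bU-\nu\partial_y^2U=\nu\cos x,\qquad\iint\partial_yU\,\partial_y\Psi(E_b)=\iint\Psi(E_b)\cos x\quad\text{for all }\Psi\in C_c^\infty(\mathbb R).\tag{3.5}$$
When $\nu>0$, the second equation follows from the first.

Fix an odd $\zeta\in C_c^\infty(\mathbb R)$ with $\zeta(y)=y$ near $0$, and let $\omega(y)=(1-\zeta'(y))/y$. This function is smooth, odd and square integrable. Define
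$$Z_{b,\nu}=\zeta\cos x+2b\,\omega\sin^2x-\nu\,\omega'\sin x .$$

**Proposition 3.3.** Problem (3.5) has a solution, unique up to a constant. The function $N(b,\nu)=\iint|\partial_yU|^2$ is positive and continuous, and
$$N(b,\nu)=-\iint Z_{b,\nu}\,\partial_yU,\qquad N(b,\nu)=\tfrac\pi2\nu\,\Phi(b\nu^{-2/3})\quad(\nu>0),\qquad N(b,0)=\tfrac\pi2\Phi_\infty b^{3/2}.$$
The function $\Phi$ has the properties stated in Section 2.3.

The proof is in Appendix B.

## 4. Non linear analysis

### 4.1 The unstable manifold

**Proposition 4.1.** Equation (2.1) has a smooth, symmetric, nonnegative solution, defined for all $t\in\mathbb R$, with the following properties. For $\xi=A_*e^{\lambda t}<cA_*$ it is the sum of a series $M+\sum_{n\ge1}\xi^nF^{(n)}$, whose first term is the eigenvector. The amplitudes $A$ and $\mathsf A$ are odd holomorphic functions of $\xi$ in $|\xi|<cA_*$, and there
$$|A-\xi|+|\mathsf A-\xi|\le C|\xi|^3/A_*^2,\qquad|\mathsf A-A|\le C(\lambda/w_0+A_*)|\xi| .\tag{4.1}$$

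**Proof.** *The recursion.* The remainder $g$ solves the transport-diffusion equation in (2.1) with the source $-M\partial_t\varrho$. Write the nonzero Fourier modes of $\varrho$ as $\varrho_k=A_k+r_k$, where $r$ is at least quadratic in $\phi$. At order $\xi^n$, with $z=n\lambda$,
$$g_k^{(n)}=-z\varrho_k^{(n)}R_k(z)\hat M+\mathcal N_k^{(n)},\qquad\mathcal N_k^{(n)}=R_k(z)\Big[\eta\sum_{j=1}^{n-1}\sum_llA_l^{(j)}g_{k-l}^{(n-j)}\Big].\tag{4.2}$$
Here $\varrho_0^{(n)}=0$. For $k\ne0$, the Poisson equation $k^2A_k/\kappa=\varrho_k+g_k(0)$ becomes
$$\big[k^2/\kappa-1+zD_k(z)\big]A_k^{(n)}=(1-zD_k(z))\,r_k^{(n)}+\mathcal N_k^{(n)}(0).\tag{4.3}$$
Let $\theta_n=\min(n,1/\lambda)$. The bracket is at least $k^2/2$ if $|k|\ge2$. By (3.4), it is at least $c\lambda\theta_n$ if $|k|=1$ and $n\ge2$. So the choice $A^{(1)}_{\pm1}=1$ determines all coefficients. They are symmetric, and they vanish unless $|k|\le n$ and $k\equiv n$ mod 2.

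*The majorant.* For $\xi>0$ put
$$X_m=\sum_{n\le m}\xi^n\Big(\theta_n\sum_k|k||A_k^{(n)}|+\lambda^{-1}\|g^{(n)}\|_n\Big).$$
Then $X_1\le C\xi$. Suppose that $X:=X_{m-1}\le A_*$, and let all sums in $n$ run over $2\le n\le m$. We use Lemma 3.1, the inequality $A_*\le w_0^2$, and the submultiplicativity of $1+\theta_n$. They give
$$\sum_n\xi^n\|\mathcal N^{(n)}\|_n\le C\lambda X^2/A_*,\qquad\sum_n\xi^n\theta_n\sum_k|r_k^{(n)}|\le CX^2 .$$
By (4.3), and since $\theta_n\le1/\lambda$,
$$\sum_n\xi^n\sum_{|k|\ge2}|A_k^{(n)}|\le C\Big(1+\frac\lambda{A_*}\Big)X^2,\qquad\sum_n\xi^n\theta_n\sum_{|k|\ge2}|k||A_k^{(n)}|\le\frac{CX^2}{A_*}.$$
Each quadratic term of $r_1$ contains a mode $|k|\ge2$. As $A_*^2\le\lambda$, it follows that
$$\sum_n\xi^n|r_1^{(n)}|\le C(1+\lambda/A_*)X^3\le C\lambda X^2/A_* .$$
Now (4.3) gives $\sum_n\xi^n\theta_n|A_1^{(n)}|\le CX^2/A_*$, and (4.2) gives
$$X_m\le C\xi+CX_{m-1}^2/A_* .$$
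By induction, $X_m\le2C\xi$ for all $m$ if $\xi\le cA_*$.

Next, $\ell(u_1)=D\varrho_1+\ell(g_1)$ and $|\ell(g_1)|\le C\lambda|\xi|/w_0$. This proves the second bound in (4.1). The first follows from Schwarz's lemma.

*The solution.* The function $f=F/M$ satisfies
$$\partial_tf+v\partial_xf+\phi'\partial_v^*f+\gamma\partial_v^*\partial_vf=0,\qquad\partial_v^*=v-\partial_v .$$
With norms in $L^2(M)$ and $f^{(0)}=1$, the energy estimate at order $n$ is
$$n\lambda\|f^{(n)}\|^2+\gamma\|\partial_vf^{(n)}\|^2\le\gamma^{-1}\Big(\sum_{j=1}^n\|\partial_x\phi^{(j)}\|_\infty\|f^{(n-j)}\|\Big)^2 .$$
The series $\sum\xi^j\|\partial_x\phi^{(j)}\|_\infty$ converges, and $(n\lambda\gamma)^{-1/2}\to0$. Hence $\sum\xi^n\|f^{(n)}\|$ converges too. Differentiating the equation gives the same conclusion in every Sobolev space built on $L^2(M)$.

The mass of the negative part of $F$ is nonincreasing and tends to $0$ at $-\infty$, so $F\ge0$. Then $\|\phi'\|_\infty\le C$. The energy estimates for $f$ and its derivatives therefore continue the solution to all times. ∎

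**Proof of Theorem 2.1(a).** By (4.1), the map $\xi\mapsto\mathsf A$ is invertible onto a disk of radius $cA_*$. On this disk $\dot{\mathsf A}=\lambda\xi\,d\mathsf A/d\xi$ is a holomorphic function of $\mathsf A$, bounded by $C\lambda A_*$. Cauchy's estimates conclude. ∎

### 4.2 The $c_3$ coefficient

**Proof of Theorem 2.1(b).** Let $\beta=A_2^{(2)}$. At second order, (3.1) gives
$$u_0^{(2)}=-\lambda R_0(2\lambda)[\eta(h_--h_+)],\qquad u_2^{(2)}=R_2(2\lambda)[\eta u_1^{(1)}+2\beta\eta\hat M],\qquad4\beta=\kappa u_2^{(2)}(0).$$
Applying $\ell$ to the equation for $u_1$ gives
$$c_3\,\ell(u_1^{(1)})=\ell(\eta u_0^{(2)})-\ell(\eta u_2^{(2)})+2\beta\,\ell(\eta u_{-1}^{(1)}).\tag{4.4}$$

By (3.2) and (3.3), for $\eta\ge0$,
$$u_2^{(2)}=(\tfrac12+\beta)\hat M+O\big(\lambda(1+|\beta|)e^{-2\eta}\big).$$
Thus $\beta=\frac16+O(\lambda)$. Since $\ell(\eta\hat M)=1-\epsilon$ and $\ell(\eta h_-)\le Cw_0^{-2}$, the last two terms of (4.4) add up to $-\frac13+O(\lambda w_0^{-2})$.

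The first term is
$$-\lambda\int_0^{1/\gamma}\!\!\int_0^\infty W(\eta)\,\eta^2\,e^{-(2\lambda+\gamma)s-\eta^2(1-e^{-2\gamma s})/2}\,(h_--h_+)(\eta e^{-\gamma s})\,ds\,d\eta .$$
The region $\gamma s\ge1$ contributes $O(\lambda/(\lambda+\gamma))=o(\lambda w_0^{-4})$.

In the region $\gamma s\le1$, set $\eta=p/w_0$ and $s=q/w_0$, which brings out a factor $\lambda w_0^{-4}$. Pass to a subsequence along which $\lambda/w_0\to l$ and $\gamma/w_0^3\to\nu$, so that $l+\nu^{1/3}=1$. The integrand is dominated by the integrable function $Cp^2e^{-p}e^{-c\min(1,p^2)q}$.

For fixed $p,q>0$ we have $W\to e^{-lp-\nu p^3/3}$ and $h_+\to0$. We also have $h_-\to\sqrt{2\pi}\,e^{-lp-\nu p^3/3}$, by dominated convergence in
$$h_-(\eta)=\int_{-\eta}^{1/\gamma}\exp\Big(-\int_{-\eta}^{\eta'}\frac{\lambda+\gamma r^2}{1-\gamma r}\,dr\Big)\frac{\hat M(\eta')}{1-\gamma\eta'}\,d\eta'.$$
Integrating in $q$, we obtain
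$$\ell(\eta u_0^{(2)})\sim-\sqrt{2\pi}\,\lambda w_0^{-4}\int_0^\infty\frac{p^2e^{-2lp-2\nu p^3/3}}{2l+\nu p^2}\,dp .$$
The last integral is positive and continuous in $(l,\nu)$. Dividing (4.4) by $\ell(u_1^{(1)})\to\sqrt{\pi/2}$ proves (2.2). It also gives $-c_3\asymp1+\lambda w_0^{-4}\asymp\lambda/A_*^2$. ∎

### 4.3 The free energy

Set $J=vF+\partial_vF=vg+\partial_vg$, and
$$H=\iint F\log\frac F\mu,\qquad I=\iint\frac{J^2}F,\qquad\mathcal D(t)=\gamma\int_{-\infty}^tI,\qquad m_k=\iint g\cos kx .$$
We write $\|\chi\|_2$ for the norm in $L^2(\mu)$. For a bounded function $\chi$,
$$\Big|\iint\chi g\Big|\le\sqrt{2H}\,\|\chi\|_2+H\|\chi\|_\infty,\qquad\Big|\iint\chi J\Big|\le\sqrt I\,\big(\|\chi\|_2+\sqrt H\|\chi\|_\infty\big).\tag{4.5}$$
The first bound is the dual form of Bernstein's inequality. Indeed, Young's inequality gives
$$s\iint\chi g\le H+\iint\mu\,(e^{s\chi}-1-s\chi)\le H+\frac{s^2\|\chi\|_2^2}{2(1-s\|\chi\|_\infty)},$$
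and one takes $1/s=\|\chi\|_\infty+\|\chi\|_2/\sqrt{2H}$. The second bound follows from the Cauchy-Schwarz inequality and the first bound applied to $\chi^2$.

**Lemma 4.2.** At all times $A>0$, and
$$H+\mathcal D\le\epsilon A^2,\qquad A^2\le C\epsilon,\qquad\|\phi+2A\cos x\|_{C^1}\le C\epsilon^{1/2}A,\tag{4.6}$$
$$m_1+\tfrac13Am_2=-\epsilon A+\tfrac13A^3+O(\epsilon A^2),\qquad m_2=O(\epsilon^{1/2}A).\tag{4.7}$$
Moreover $m_1=-\epsilon A+O(\epsilon^{1/2}A^2)$ and $\langle\varrho\cos x\rangle=A+O(\epsilon^{1/2}A^2)$.

**Proof.** The free energy $\iint F\log(F/M)-\langle\phi'^2\rangle/2\kappa$ has derivative $-\gamma I$, and it tends to $0$ at $-\infty$. By the Poisson equation, this reads
$$H+\mathcal D+\mathcal G(\phi)=0,\qquad\mathcal G(\phi)=\langle\phi'^2\rangle/2\kappa-\log\langle e^{-\phi}\rangle .$$
Let $\beta=\|\phi+2A\cos x\|_{H^1}$. Taylor's formula gives
$$\mathcal G=-\epsilon A^2+\tfrac14A^4-A^2A_2+\sum_{k\ge2}(k^2/\kappa-1)A_k^2+O\big((|A|+\beta)(A^4+\beta^2)\big).$$
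Hence $\mathcal G\ge-\epsilon A^2+c(A^4+\beta^2)$ on a fixed small ball of $H^1$. In particular $\mathcal G>0$ on its boundary, so $\phi$ never leaves the ball, and
$$H+\mathcal D+c(A^4+\beta^2)\le\epsilon A^2 .$$
As $\mathcal D>0$, the amplitude $A$ never vanishes. By (4.5), $\iint|g|\le C\epsilon^{1/2}A$. This bounds $m_2$, and it gives the $C^1$ estimate through the Poisson equation.

Finally, $m_k=k^2A_k/\kappa-\langle\varrho\cos kx\rangle$, and
$$\langle\varrho\cos x\rangle=A+AA_2-\tfrac12A^3+O(\epsilon A^2),\qquad\langle\varrho\cos2x\rangle=A_2+\tfrac12A^2+O(\epsilon A).$$
Eliminating $A_2$ gives (4.7). The last two statements follow from $|A_2|\le C\epsilon^{1/2}A$. ∎

Since $\mu$ is annihilated by the transport operator, a test function $\chi(x,v)$ satisfies
$$\frac d{dt}\iint\chi F=\iint(v\partial_x\chi-\phi'\partial_v\chi)\,g-\gamma\iint\partial_v\chi\,J .\tag{4.8}$$
Let $0<w\le1$ and $y=v/w$. We apply (4.8) to $\chi=k(x)\omega_w(v)$, where $k$ is a smooth function and $\omega_w=w^{-1}\omega(y)+w\zeta(y)$. The function $\omega_w$ is odd, and $v\omega_w=1-(\partial_v-v)(w\zeta)$. Using $\iint(\partial_v\chi-v\chi)g=-\iint\chi J$ twice, we obtain
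$$\iint(k'-\phi'k)\,g=\frac d{dt}\iint k\,\omega_w\,g-w\iint\Big[k'\zeta+\frac{\phi'}{w^2}k\omega-\frac\gamma{w^3}k(\omega'+w^2\zeta')\Big]J.\tag{4.9}$$
Here $\zeta,\omega$ and their derivatives are evaluated at $y$. By Lemma 4.2, the left side equals

- $m_1+Am_2+O(\epsilon A^2)$ for $k=\sin x$;
- $m_2+O(\epsilon^{1/2}A^2)$ for $k=\frac12\sin2x$.

For $w\ge\lambda$, (4.5) gives
$$\Big|\iint k\,\omega_w\,g\Big|\le C(\epsilon/w)^{1/2}A.\tag{4.10}$$

### 4.4 The quasi-steady critical layer

The time scale of (1.3) at amplitude $B$ is
$$T(B)=\lambda^{-1}(1+B^{3/2}/\gamma).$$

**Proposition 4.3.** For each $\delta>0$ there is $K$ with the following property. Assume that $\lambda,\gamma\le1/K$ and $\gamma^{1/3}+A(t_0)^{1/2}\ge K\lambda$. Let $\mathcal A_0$ solve (1.3) with $\mathcal A_0(t_0)=A(t_0)$. Then $|A/\mathcal A_0-1|\le\delta$ on $[t_0,t_0+T(A(t_0))]$.

**Proof.** We consider a sequence of cases with $K\to\infty$, omit its index, and extract subsequences freely. Set
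$$A_0=A(t_0),\quad w=\max(\gamma^{1/3},A_0^{1/2}),\quad b=\frac{A_0}{w^2},\quad\nu=\frac\gamma{w^3},\quad\sigma=\frac{A_0^2}{3\epsilon},$$
$$\tau=\nu\epsilon(t-t_0),\qquad\alpha=A/A_0 .$$
Then $w\to0$, $\epsilon/w\to0$ and $\max(b,\nu)=1$. We may assume that $(b,\nu,\sigma)\to(b_\infty,\nu_\infty,\sigma_\infty)$. The time interval of the statement lies in $0\le\tau\le3$. On that interval, by Proposition 3.3, $\mathcal A_0/A_0$ converges to the solution of
$$\sqrt{2/\pi}\;N(b_\infty\alpha,\nu_\infty)\,\alpha'=\alpha(1-\sigma_\infty\alpha^2),\qquad\alpha(0)=1.\tag{4.11}$$
Choose $\Lambda$ so that this solution stays in $(1/\Lambda,\Lambda)$. We work until $\tau=3$, or until $\alpha$ first leaves $[1/\Lambda,\Lambda]$. It suffices to show that $\alpha$ converges uniformly on this stopped interval to a solution of (4.11), since no exit can then occur.

*Step 1: rescaling.* From now on $\iint$ refers to the variables $x$ and $y=v/w$. Put
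$$\tilde F=\sqrt{2\pi}F,\qquad\tilde\mu=\sqrt{2\pi}\mu,\qquad Q=\frac w{\epsilon A_0}\,\frac gM,\qquad P=e^{-w^2y^2/2}\partial_yQ=\frac{\sqrt{2\pi}\,w^2}{\epsilon A_0}J .$$
Equation (2.1) becomes
$$\nu\,\partial_\tau\Big(\frac{\varrho-1}{A_0}+\frac\epsilon wQ\Big)+y\partial_xQ-\frac{\phi'}{w^2}\partial_yQ+y\phi'Q=\nu(\partial_y^2Q-w^2y\partial_yQ).\tag{4.12}$$
By (4.6), uniformly,
$$(\varrho-1)/A_0=2\alpha\cos x+o(1),\qquad\phi'/w^2=2b\alpha\sin x+o(1).$$
By (4.5), $(\epsilon/w)Q=O((\epsilon/w)^{1/2})$ in $L^\infty_\tau L^1_{\rm loc}$. As $A_0\le C\epsilon^{1/2}$, it follows that $y\phi'Q=O(w^{1/2})$ in the same space.

The bound on $\mathcal D$ says that $P/\sqrt{\tilde F}$ is bounded in $L^2_{\tau,x,y}$. Let $P_\infty$ be its weak limit. We also have $\iint(\sqrt{\tilde F}-\sqrt{\tilde\mu})^2\le CH/w\to0$, while $\tilde\mu$ is bounded and tends to $1$ locally. Consequently
$$\int\!\!\iint P\,\Xi\,d\tau\to\int\!\!\iint P_\infty\Xi_\infty\,d\tau\tag{4.13}$$
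whenever the functions $\Xi$ are uniformly bounded and converge to $\Xi_\infty$ in $L^2$.

*Step 2: compactness of $\alpha$ when $\nu_\infty>0$.* Test (4.12) against $\chi(y)\cos x$, where $\chi\in C_c^\infty$ is even and has integral $1$. Since $y\chi$ has a compactly supported primitive, the term $y\partial_xQ$ becomes a pairing with $\partial_yQ$. So $\alpha$ is the sum of a function bounded in $H^1(d\tau)$ and a uniformly small one. It therefore converges uniformly to some $\alpha_\infty\in H^1$.

*Step 3: Casimirs when $\nu_\infty=0$.* In this case $A_0=w^2$. Let $S=(1-\tilde F)/w^2$. By Step 1, $S-E_\alpha\to0$ in $L^\infty_\tau L^1_{\rm loc}$.

Let $\beta\in C_c^\infty(\mathbb R)$. On the set $\Omega=\{S\in\operatorname{supp}\beta\}$ we have $\tilde F=1+O(w^2)$. If also $|y|\ge R$, with $R$ large, then $\log(\tilde F/\tilde\mu)\ge v^2/4$. At such points
$$\tilde F\log(\tilde F/\tilde\mu)-\tilde F+\tilde\mu\ge c\min(v^2,v^4)\ge cw^4y^2 .$$
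Hence
$$\iint_{\Omega\cap\{|y|\ge R\}}y^2\le CH/w^5\le C\epsilon/w\to0 .$$
It follows that, uniformly in $\tau$,
$$\iint\beta(S)-\iint\beta(E_\alpha)\to0,\qquad y\beta''(S)-y\beta''(E_\alpha)\to0\quad\text{in }L^2 .$$
Transport conserves $\iint\beta(S)$. Using $\partial_vF=J-vF$, we find the exact identity
$$\frac d{d\tau}\iint\beta(S)=\iint\beta''(S)\Big(y\tilde FP-\frac\epsilon wP^2\Big).\tag{4.14}$$
The first term on the right is bounded in $L^2(d\tau)$. The second tends to $0$ in $L^1(d\tau)$.

Choose first $\beta$ with $\beta''\ge0$ on $[-2\Lambda,\infty)$ and $\beta''(0)>0$. Then
$$\frac d{d\alpha}\iint\beta(E_\alpha)=4\alpha\iint\beta''(E_\alpha)\sin^2x>0 .$$
So (4.14) again shows that $\alpha$ converges uniformly to some $\alpha_\infty\in H^1$. We can now pass to the limit in (4.14) for any $\beta$. With $\Psi=\beta'$, we obtain
$$\iint P_\infty\,\partial_y\Psi(E_{\alpha_\infty})=-2\alpha_\infty'\iint\Psi(E_{\alpha_\infty})\cos x.\tag{4.15}$$
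Every $\Psi\in C_c^\infty(\mathbb R)$ agrees with such a $\beta'$ on $[-2\Lambda,\infty)$.

*Step 4: the limit profile.* By (4.13), $\partial_yQ\to P_\infty$ in distributions. By (4.12), $y\partial_xQ$ converges as well. So does $\partial_xQ=\partial_y(y\partial_xQ)-y\partial_x\partial_yQ$. The distribution
$$Q_\infty=\lim(Q-\langle Q\rangle)+\int_0^y\langle P_\infty\rangle$$
is then symmetric, and it satisfies
$$\partial_yQ_\infty=P_\infty,\qquad\mathcal T_{b_\infty\alpha_\infty}Q_\infty-\nu_\infty\partial_y^2Q_\infty=-2\nu_\infty\alpha_\infty'\cos x .$$
Testing against $\chi(y)\in C_c^\infty$ with $\int y\chi=1$ shows that $\partial_x\int y\chi\,Q_\infty\,dy\in L^2_{\tau,x}$. As $\partial_yQ_\infty\in L^2$, we get $Q_\infty\in L^2_\tau L^2_{\rm loc}$.

We apply the uniqueness in Proposition 3.3, using (4.15) when $\nu_\infty=0$. For almost every $\tau$ it gives $P_\infty=-2\alpha_\infty'\partial_yU$, where $U$ solves (3.5) with parameters $(b_\infty\alpha_\infty,\nu_\infty)$.

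*Step 5: the Poisson equation.* Divide (4.9) by $\epsilon A_0$. By (4.10), the time derivative tends to $0$ in distributions, and (4.13) applies to the last term.

For $k=\frac12\sin2x$, multiplying back by $A_0\to0$ shows that $m_2/\epsilon\to0$ in distributions. This sequence is bounded by (4.7), and $\alpha$ converges uniformly. Hence $Am_2/(\epsilon A_0)\to0$ weakly.

For $k=\sin x$, we then deduce from (4.7) and Proposition 3.3 that
$$-\alpha_\infty(1-\sigma_\infty\alpha_\infty^2)=-\frac1{\sqrt{2\pi}}\iint Z_{b_\infty\alpha_\infty,\nu_\infty}P_\infty=-\sqrt{\frac2\pi}\,N(b_\infty\alpha_\infty,\nu_\infty)\,\alpha_\infty' .$$
This is (4.11). ∎

### 4.5 Leaving the trapping regime

When $\gamma\lesssim\lambda^3$, a gap remains between Propositions 4.1 and 4.3. In this range we cannot exclude returns of $A$ close to $0$, so we estimate the time they can take.

**Proposition 4.4.** For each $K\ge1$ there is $C_K$ such that, if $\gamma\le K\lambda^3$ and $\lambda\le1/C_K$, then $A$ reaches $K^2\lambda^2$ before the time $C_K\lambda^2/\gamma$.

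**Proof.** Set
$$s=\lambda t,\qquad a=A/\lambda^2,\qquad d=\mathcal D/(\epsilon\lambda^4),\qquad\nu=\gamma/\lambda^3 .$$
We work as long as $a\le K^2$. By (4.6), $d\le a^2$.

*Step 1: a large field dissipates.* Use (4.9) with $k=\sin x$ and $w=R\lambda$, $R\ge1$. The left side is at most $-\epsilon A/2$. By (4.5), the last term is bounded by $C_{K,R}\lambda^{3/2}\sqrt I$. Integrating in time and using (4.10), we get
$$\int_{s_1}^{s_2}a\,ds\le CK^2R^{-1/2}+C_{K,R}\Big(\frac{(s_2-s_1)(d(s_2)-d(s_1))}\nu\Big)^{1/2}.$$
Taking $R$ large, we find that for each $\delta>0$,
$$\int_{s_1}^{s_2}a\,ds\ge\delta\quad\Longrightarrow\quad d(s_2)-d(s_1)\ge\frac{c_{K,\delta}\,\nu}{s_2-s_1}.\tag{4.16}$$
By (4.1), there is an absolute $s_0$ such that $a\ge c$ on $[s_0-1,s_0]$. Hence $d(s_0)\ge c_K\nu$.

*Step 2: the field does not stay small.* Let $L(d)=C_K(1+\log_+(1/d))$. We claim that, for suitable $C_K\ge1$ and $\delta_K>0$,
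$$\int_{s_1}^{s_2}a\,ds\ge\delta_K\qquad\text{if }s_1\ge s_0\text{ and }s_2-s_1\ge L(d(s_1)).\tag{4.17}$$
Let $\nu_0$ be a small absolute constant. If $\nu\ge\nu_0$, the claim follows from $a^2\ge d\ge c_K\nu_0$. So assume $\nu\le\nu_0$, and put
$$\psi_\pm=\int_0^{1/\gamma}W(\eta)\cos(x\pm\eta v)\,d\eta,\qquad p_\pm=\lambda^{-2}\iint\psi_\pm F .$$
An integration by parts in $\eta$ gives
$$\big(\lambda\mp v\partial_x-\gamma(\partial_v^2-v\partial_v)\big)\psi_\pm=\cos x .\tag{4.18}$$
We have $\int\psi_\pm M\,dv=D\cos x$. For $j=0,1$, the bound on $W$ and Plancherel's theorem give
$$\|\partial_v^j\psi_\pm\|_\infty\le C\lambda^{-1-j},\qquad\|\partial_v^j\psi_\pm\|_2\le C\lambda^{-1/2-j}.$$
Testing (4.18) against $\psi_\pm M$ gives $\iint\psi_\pm^2M\le D/2\lambda$. Moreover
$$\iint\psi_+\psi_-M=\tfrac12\int\!\!\int W(\eta)W(\eta')\hat M(\eta+\eta')\,d\eta\,d\eta'\le C .$$
With (4.5), (4.6) and $\epsilon=\lambda D$, these bounds yield $|p_\pm|\le Ca$ and, as $\lambda\to0$,
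$$|p_++p_--2Da|\le(\sqrt2+o(1))Da .$$
In particular $a\le C(|p_+|+|p_-|)$.

Next, (4.8) and (4.18) give
$$\frac d{dt}\iint\psi_\pm F=\pm\Big(\lambda\iint\psi_\pm g-m_1\Big)-\iint\phi'\partial_v\psi_\pm\,g-(1\mp1)\,\gamma\iint\partial_v\psi_\pm\,J .$$
By Lemma 4.2, $-m_1=\lambda\iint\psi_\pm\mu+O(\epsilon^{1/2}A^2)$. By (4.5), the term containing $\phi'$ is $O(A^2/\lambda)$. With primes for derivatives in $s$, we obtain
$$|p_+'-p_+|\le Ca^2,\qquad|p_-'+p_-|\le Ca^2+C\sqrt{\nu\,d'} .$$

Integrate the first inequality backward from $s_2$, and the second forward from $s_1$. The dissipative term contributes at most $C\sqrt{\nu d(s)}\le C\sqrt{\nu_0}\,a(s)$, which is absorbed. With $\vartheta(s)=e^{s_1-s}+e^{s-s_2}$, this gives
$$a(s)\le CK^2\vartheta(s)+C\int_{s_1}^{s_2}e^{-|s-r|}a(r)^2\,dr .$$
Since $e^{-|s-r|}\vartheta(r)\le\vartheta(s)$, we have
$$\sup(a/\vartheta)\le CK^2+C\sup(a/\vartheta)\int_{s_1}^{s_2}a .$$
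If $\int_{s_1}^{s_2}a\le1/2C$, then $a\le2CK^2\vartheta$. Evaluating at the midpoint gives $d(s_1)\le CK^4e^{-(s_2-s_1)}$. This proves (4.17).

*Step 3: counting.* Decreasing $c_K$ if necessary, define
$$d_0=c_K\nu,\qquad d_{m+1}=d_m+c_K\nu/L(d_m),\qquad s_{m+1}=s_m+L(d_m).$$
By (4.16) and (4.17), $d(s_m)\ge d_m$ as long as $a\le K^2$. Let $m$ be the first index with $d_m>K^4$. Then $a$ reaches $K^2$ before $s_m$. Since $d_{j+1}\le2d_j$,
$$s_m-s_0=\sum_{j<m}\frac{L(d_j)^2(d_{j+1}-d_j)}{c_K\nu}\le\frac{C_K}\nu\int_0^{2K^4}L(r)^2\,dr\le\frac{C_K'}\nu .\qquad∎$$

### 4.6 The amplitude at all times

**Proof of Theorem 2.2.** Let $\bar A=\sqrt{3\epsilon}$, and let $\Theta:(0,\bar A)\to\mathbb R$ be the inverse function of $\mathcal A$:
$$\lambda\Theta(B)=\log\frac B{A_*}+\int_0^B\Big(\frac{\Phi(r/\gamma^{2/3})}{1-r^2/\bar A^2}-1\Big)\frac{dr}r .$$
Since $\Phi(b)\asymp1+b^{3/2}$,
$$B\Theta'(B)\asymp\frac{T(B)}{1-B^2/\bar A^2}.\tag{4.19}$$
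Fix a small $\delta$. Let $K$ be given by Proposition 4.3 for an accuracy $\delta'$ much smaller than $\delta$.

*Iteration.* Suppose that $t_0$ satisfies the hypothesis of Proposition 4.3, and that $\delta A_*/2\le A(t_0)\le(1-\delta)\bar A$. Let $t_{j+1}=t_j+T(A(t_j))$, and let $t_J$ be the first of these times with $A(t_J)>(1-\delta)\bar A$.

For $j<J$, consider the solution of (1.3) issued from $A(t_j)$. By (4.19), on $[t_j,t_{j+1}]$ it stays below $(1-c\delta)\bar A$, and it grows by a factor between $1+c\delta$ and $C$. So $A(t_j)$ increases geometrically, and Proposition 4.3 applies at every step. Each step produces an error at most $C_\delta\delta'\,T(A(t_j))$ in $\Theta(A(t))-t$.

We have $\log(B/A_*)\le C(1+B^{3/2}/\gamma)$ for $B\le\bar A$. Hence $\sum_{i\le j}T(A(t_i))\le C_\delta T(A(t_j))$. For $\delta'$ small enough, we conclude that
$$|\Theta(A(t))-t|\le e_0+\delta\,T(A(t))\quad\text{on }[t_0,t_J],\qquad e_0=|\Theta(A(t_0))-t_0| .\tag{4.20}$$
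By (4.19), this implies
$$|A(t)/\mathcal A(t)-1|\le C\big(\delta+e_0/T(A(t))\big)\tag{4.21}$$
whenever the right side is small.

After $t_J$, each step of (1.3) reduces the distance to $\bar A$ by a fixed factor. Proposition 4.3 then gives $|A/\bar A-1|\le2\delta$ for all $t\ge t_J$. Since $\mathcal A$ increases to $\bar A$, a bound $|A/\mathcal A-1|\le C\delta$ at $t_J$ persists, with a larger $C$, at all later times.

*The case $\gamma\ge K^3\lambda^3$.* Take $e^{\lambda t_0}=\delta$. By (4.1) and the formula for $\Theta$, we have $A/\mathcal A=1+O(\delta^2)$ for $t\le t_0$, and $e_0\le C\delta^2/\lambda$. Thus $|A/\mathcal A-1|\le C\delta$ on $\mathbb R$.

*The case $\gamma\le K^3\lambda^3$.* Let $t_0$ be the first time at which $A=K^6\lambda^2$. By (4.1) and Proposition 4.4, $-C/\lambda\le t_0\le C_K\lambda^2/\gamma$. So $e_0\le C_K\lambda^2/\gamma$.

On $[t_0,t_J]$, (4.20) gives $t\le e_0+C_\delta T(A(t))$. Therefore $e_0\le\delta T(A(t))$ once $t\ge K'\lambda^2/\gamma$, with $K'$ large. The same inequality holds at $t_J$ for small $\lambda$, because $T(A(t_J))\asymp\lambda^{-1/4}/\gamma$. By (4.21), $|A/\mathcal A-1|\le C\delta$ for all $t\ge K'\lambda^2/\gamma$. This proves (b).

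*Proof of (a).* Fix $\delta$ to be a small absolute constant. In the ranges of times just covered, integrating (4.19) shows that $\mathcal A(t)$ is comparable to the right side of (a).

There remains the range $\gamma\le K^3\lambda^3$, $t\le K'\lambda^2/\gamma$. There the right side is comparable to $\lambda^2\min(1,e^{\lambda t})$. Estimate (4.1) gives the lower bound, and it gives the upper bound for $t\le-C/\lambda$. We have $A\le K^6\lambda^2$ before $t_0$. After $t_0$, the iteration shows that $A$ is increasing up to a bounded factor. Hence $A(t)\le CA(K'\lambda^2/\gamma)\le C\lambda^2$. ∎

**Proof of Theorem 2.1(c).** In regime ii), $A_*\sim\gamma^{2/3}$, $A_*^2/\epsilon\to0$ and $\lambda/w_0\to0$. By (4.1), the functions $z\mapsto\mathsf A(A_*z)/A_*$ are holomorphic and bounded on a fixed disk. By (4.1) and Theorem 2.2(b), they converge for small $z>0$ to the solution of $z\alpha'=\alpha/\Phi(\alpha)$ with $\alpha'(0)=1$.

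By Vitali's theorem they converge on the disk, and their inverses converge on a smaller disk. So the rescaled right side of (1.1) converges to $\alpha/\Phi(\alpha)$ near $0$, together with its Taylor coefficients. Finally, $1/\Phi$ is analytic on $\mathbb R$ and tends to $0$ at infinity, so it is not a polynomial. ∎

## 5. Conclusion and conjectures

1. The plateaus $\lambda^2$ and $\gamma^{2/3}$ are transient. For $\lambda^{-1}+\lambda^2/\gamma\ll t\ll\lambda^{-1/4}/\gamma$, Theorem 2.2(b) gives $A(t)\sim(3\lambda\gamma t/2\Phi_\infty)^{2/3}$.

2. For $\gamma\ll\lambda^3$ and $0\le t\lesssim\lambda^2/\gamma$, we determine the order of the largest amplitude reached, but not that of $A(t)$ itself. We conjecture that $A(t)\ge c\lambda^2$ there. Proposition 4.4 only limits the total duration of possible returns toward the Maxwellian.

3. The results concern the unstable manifold. General initial data would require control of the phase of the wave. The compactness argument also gives no rate of convergence in Theorem 2.2(b).

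## Appendix A. Proof of Lemma 3.1

For $k\ne0$, the characteristic $\eta_k$ is monotone, and its speed is at least $1/2$ while $|\eta_k|\le1/2\gamma$. Outside this region, $e^{-|\eta_k|}\le\gamma\eta_k^2$. Therefore
$$\int_0^\infty e^{-zs/4-\frac\gamma2\int_0^s\eta_k^2}\,e^{-|\eta_k(s)|}\,ds\le C\min(1,1/z).\tag{A.1}$$

*The case $\gamma\ge\lambda^3$.* For every $n$ we take
$$\|g\|_n=\sum_{k\ne0}\|g_k\|_\infty+\gamma^{1/3}\|\eta g_0\|_\infty .$$
Property 1 is clear, and property 2 follows from (A.1).

For $k\ne0$, the characteristic spends a time at most $4\gamma^{-1/3}$ in $|\eta|\le\gamma^{-1/3}$. Hence $R_k(z)1\le C\gamma^{-1/3}$. Also $R_k(z)\eta^2\le1/\gamma$, so the Cauchy-Schwarz inequality gives $R_k(z)|\eta|\le C\gamma^{-2/3}$. For $k=0$, the substitution $r=e^{-\gamma s}$ gives
$$|\eta|\,R_0(z)|\eta|\le\gamma^{-1}\int_0^1\eta^2e^{-\eta^2(1-r)/2}\,dr\le2/\gamma .$$
These bounds give property 3.

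*The case $\gamma<\lambda^3$.* We take
$$\|g\|_n=\sum_k\ \sup_{0\le\sigma<\lambda/2}(1-2\sigma/\lambda)^n\,\|e^{\sigma|\eta|}g_k\|_\infty .$$
Property 1 follows by taking $\sigma=0$. For $|k|\le n$ and $z=n\lambda$,
$$\sigma(|\eta|-|\eta_k(s)|)\le\sigma\int_0^s(|k|+\gamma|\eta_k|)\le\tfrac34zs+\tfrac\gamma2\int_0^s\eta_k^2 .$$
Together with (A.1), this gives property 2. It also shows that $R_k(z)$ has norm at most $4/z$ for each weight $e^{\sigma|\eta|}$.

Given $\sigma$, define $\sigma'$ by $1-2\sigma'/\lambda=(1-1/n)(1-2\sigma/\lambda)$. Since $|\eta|e^{\sigma|\eta|}\le e^{\sigma'|\eta|}/(\sigma'-\sigma)$, we get $\|\eta g\|_n\le(2en/\lambda)\|g\|_j$ for $j<n$. Property 3 follows. ∎

## Appendix B. Proof of Proposition 3.3

*The case $\nu>0$.* Rescaling $y$ and $U$ gives
$$N(b,\nu)=\nu N(b\nu^{-2/3},1)=b^{3/2}N(1,\nu b^{-3/2}),$$
the last equality for $b>0$. So we take $\nu=1$ and allow any $b\in\mathbb R$.

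We use a standard fact on the complex Airy operator [16]: $iy-\partial_y^2$ is a bijection from $\{u\in H^2:yu\in L^2\}$ onto $L^2(\mathbb R)$, with compact inverse. Let $\mathcal L=y\partial_x-\partial_y^2$ act on the subspace of $L^2$ of functions with zero average in $x$. Rescaling each Fourier mode gives
$$|k|^{2/3}\|u_k\|+|k|^{1/3}\|u_k'\|+\|u_k''\|\le C\|(\mathcal Lu)_k\| .$$
Thus $\mathcal L^{-1}$ and $\partial_y\mathcal L^{-1}$ are compact.

For $k\ne0$, the equation $iky\,u=u''$ has no nonzero tempered solution, because its Fourier transform would be a multiple of $e^{\eta^3/3k}$. The function
$$u_0=\int_0^\infty\cos(x-sy)\,e^{-s^3/3}\,ds\in H^2$$
satisfies $\mathcal Lu_0=\cos x$.

Let $U$ be a solution and $u=U-\langle U\rangle$. The preceding facts show that $u-u_0$ lies in the domain of $\mathcal L$. The average of the equation then gives $\partial_y\langle U\rangle=-2b\langle u\sin x\rangle$; the integration constant vanishes because both sides are in $L^2$. The problem is therefore equivalent to
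$$(\mathcal L+\mathcal K_b)(u-u_0)=-\mathcal K_bu_0,$$
where
$$\mathcal K_bu=-2b\big(\sin x\,\partial_yu-\langle\sin x\,\partial_yu\rangle\big)+4b^2\sin x\,\langle u\sin x\rangle .$$
The operator $\mathcal K_b\mathcal L^{-1}$ is compact. The operator $\mathcal L+\mathcal K_b$ is injective, since its quadratic form is $\|\partial_yu\|^2+4b^2\|\langle u\sin x\rangle\|^2$. The Fredholm alternative gives a unique solution, analytic in $b$. It is symmetric by uniqueness.

The translation $x\mapsto x+\pi$ shows that $\Phi$ is even. It is positive because $\partial_yU=0$ is incompatible with the equation. Plancherel's theorem gives $\|\partial_yu_0\|^2=\pi/2$, that is, $\Phi(0)=1$.

Multiply the equation for $u$ by $u$, average in $x$, and integrate in $y$. This gives $N=\int\langle u\cos x\rangle\,dy$, an identity that is preserved by the rescaling. The integral converges absolutely, since $\cos x-y\partial_xu\in L^2$. Now test (3.5) against $\omega(y)\sin x$, with a cutoff at $|y|\sim R\to\infty$, and use $y\omega=1-\zeta'$. We obtain $N=-\iint Z_{b,\nu}\partial_yU$. In particular $N\le\|Z_{b,\nu}\|_{L^2}^2$.

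*The case $\nu=0$.* By scaling, we take $b=1$ and write $E=E_1$, $Z=Z_{1,0}$. Let $\Pi$ be the orthogonal projection of $L^2$ onto the functions of the form $y\,p(E)$. The functions $\partial_y\Psi(E)$, with $\Psi\in C_c^\infty(\mathbb R)$, are dense in its range.

If $\mathcal T_1U=0$, then $U$ is invariant under the pendulum flow. The symmetry exchanges the two families of untrapped orbits, so $U$ is a function of $E$. Hence $\partial_yU$ lies in the range of $\Pi$. Since $\cos x-\partial_yZ=\mathcal T_1(\omega\sin x)$, we have
$$\iint\Psi(E)\cos x=-\iint Z\,\partial_y\Psi(E).$$
The second equation in (3.5) therefore says that $\partial_yU=-\Pi Z$. This gives uniqueness, and
$$N(1,0)=\|\Pi Z\|^2=-\iint Z\,\partial_yU .$$

For existence and continuity, let $U_\nu$ be the solution for $b=1$ and $\nu>0$, and let $\nu\to0$. The derivatives $\partial_yU_\nu$ are bounded in $L^2$. Testing the equation against $\chi(y)$ with $\int y\chi=1$ bounds $U_\nu$ in $L^2_{\rm loc}$, modulo constants. Every weak limit solves (3.5) with $\nu=0$. Thus
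$$N(1,\nu)=-\iint Z_{1,\nu}\,\partial_yU_\nu\to N(1,0).$$

Finally, $\iint\Psi(E)\cos x=-\iint y^2\Psi'(E)\cos x$. With $Y=\sqrt{2(E+2\cos x)_+}$, and averages taken at fixed $E$, this yields
$$\partial_yU=-y\,\frac{\langle Y\cos x\rangle}{\langle Y\rangle},\qquad N(1,0)=2\int_{-2}^\infty\frac{\langle Y\cos x\rangle^2}{\langle Y\rangle}\,dE=\frac\pi2\Phi_\infty .$$
The scaling relations now give $\Phi(b)\sim\Phi_\infty b^{3/2}$. ∎
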